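\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Dc}{D_{\rm c}}
\newcommand{\dI}{d_{\rm I}}
\newcommand{\wo}{w_{\rm o}}
\newcommand{\wf}{w_{\rm f}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{For which $q$ does an optimally trained Ising network locate the
transition of the $q$-state Potts model?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fukushima and Sakai observed that a convolutional neural network (CNN), trained
only to predict the temperature of 2D Ising configurations, locates the
transition of the $q$-state Potts model from binarized images for
$q=3,4,6,8,10$. We determine, for every $q$, whether this procedure becomes exact
when the training is optimal and the image size $L$ grows. It does so if and
only if $q\ge7$, and the error is then $O(1/L)$. For $q=3,4,5,6$ a bias survives
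as $L\to\infty$. In particular, the threshold differs from the one between
continuous and first-order transitions. We also show how to remove the bias.
After one block-spin step on the Potts configurations, the same network,
without retraining, locates the transition for every $q\ge3$. A fixed block size
gives an error $O(1/L)$ for all $q\ge5$, while for $q=3,4$ the limiting error is
bounded by a negative power of the block size. The results hold for the exact
minimizer of the mean squared error, and for calibrated CNNs with one pooled
channel that attain the Cram\'er--Rao bound.
\end{abstract}
\vspace*{1cm}

\noindent
1. {\it \large Introduction}\,
Neural networks (NNs) are now a common tool for extracting phase diagrams from
spin configurations. They are most useful when a network trained on a
well-understood model can be applied to another one. In that situation, however,
the training loss gives no direct control of the error, and simulations at
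moderate sizes can hardly separate a small systematic error from a finite-size
effect.

Three lines of work on supervised learning are relevant here.
(i) A NN can be trained to classify configurations as ordered or disordered
\cite{CM}.
(ii) It can instead be trained on temperature labels alone \cite{TT}. Such
networks were found to measure the energy or the magnetization \cite{KKT,AFK}.
Arnold and Sch\"afer \cite{AS} replaced the network by the exact minimizer of its
loss, and found that this optimal predictor can signal a wrong critical point
even for the Ising model.
(iii) A trained NN can be transferred to other models, including the Potts
models \cite{SMOL,BAL,YS}. Later studies treat transfer between universality
classes using energy snapshots \cite{CS}, and Ising-to-Potts transfer on spherical
graphs for $q$ up to $15$ \cite{ZHG}.

Fukushima and Sakai \cite{FS} combined (ii) and (iii). They trained a deep CNN on
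Ising images with the mean squared error, fed it binarized Potts images, and
recorded the temperature at which its mean output equals the mean output for
critical Ising images. On $64\times64$ images this estimate was within one percent
of the transition temperature for all five values of $q$ tested. To our knowledge,
the evidence for Ising-to-Potts transfer, there and in the later work, is
numerical, and it has not been decided whether the estimate converges to the true
transition point.

In this letter we decide this for optimally trained networks. We first show that
they act as energy thermometers on \emph{all} images, including those that the
Ising model almost never produces (Theorem~\ref{thermo}). This makes the idea of
Refs.~\cite{KKT,AFK,AS} uniform in the input. Our main result is that the
procedure of Ref.~\cite{FS} is then asymptotically exact precisely for $q\ge7$
(Theorem~\ref{main}). Finally, we modify the procedure so that it is
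asymptotically exact for all $q$ (Theorem~\ref{block}). No simulations are used.\\

\noindent
2. {\it \large $q$-state Potts model and its images}\,
A configuration $\sigma$ with colors $0,\dots,q-1$ has weight $e^{\beta N(\sigma)}$,
where $\beta=1/T$ and $N$ counts the nearest-neighbor pairs of equal color.
On $\mathbb Z^2$ the transition occurs at $T_q=1/\log(1+\sqrt q)$ \cite{BDC}.
For the Ising model, $T_2=1.13459\ldots$.

To make an $L\times L$ image $s$, we sample the model on a square of side $2mL$
with free boundary conditions and keep the central window $W$ of side $mL$. We cut
$W$ into $m\times m$ cells and convert each cell into a pixel $0$ or $1$ by a fixed
rule, called the \emph{encoding}. The \emph{plain encoding} of Ref.~\cite{FS} has
$m=1$ and gives the pixel $0$ exactly to the colors below $\lfloor q/2\rfloor$.
(The result is known as a fuzzy Potts model \cite{MV}.) Let $D(s)$ be the fraction of
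the $2L(L-1)$ adjacent pixel pairs that disagree. The energy used in
Ref.~\cite{FS} is $E=-2(1-D)$. For an infinite-volume Gibbs state $\nu$, let $d(\nu)$
be the probability that two adjacent pixels disagree, averaged over the two
directions, and let $u(\nu)$ be the probability that two adjacent colors agree.
Positive constants $c,C$ never depend on $L$ and may change from line to line.

We recall the random-cluster representation \cite{Gri}. Let $\phi^0$ and $\phi^1$ be
the free and wired random-cluster measures on $\mathbb Z^2$ with
$p=1-e^{-\beta}$. The \emph{pure phases} are the following states. For $T\ge T_q$, the
state $\nu^{\rm f}$ colors the clusters of $\phi^0$ independently and uniformly. For
$T\le T_q$, the state $\nu^i$ does the same with $\phi^1$, except that the infinite
cluster, which is unique if it exists, receives the color $i$. We use three known facts.

\begin{itemize}
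\item[(F1)] At every temperature, every Gibbs state is a convex combination of
the pure phases at that temperature \cite{CDIV,GM}.
\item[(F2)] For $T\ne T_q$ one has $\phi^0=\phi^1$, and connections decay exponentially
for $T>T_q$ \cite{BDC}. At $T_q$ and for $q\le4$, $\phi^0=\phi^1$ has no infinite
cluster \cite{DST}. At $T_q$ and for $q>4$, $u(\nu^i)>u(\nu^{\rm f})$, and connections
decay exponentially under $\phi^0$ \cite{DGHMT}.
\item[(F3)] At $T_q$, an edge is open with probability $(1+J)/2$ under $\phi^1$ and
$(1-J)/2$ under $\phi^0$. Here $J=0$ for $q\le4$. For $q>4$, writing
$\sqrt q=y+y^{-1}$ with $0<y<1$,
\begin{equation}
J=\frac{1-y}{1+y}\prod_{n\ge1}\Bigl(\frac{1-y^{2n}}{1+y^{2n}}\Bigr)^2
 =\frac{1-y}{1+y}\Bigl(1+2\sum_{n\ge1}(-1)^ny^{2n^2}\Bigr)^2 .
\label{baxter}
\end{equation}
\end{itemize}
In (F3), the two probabilities sum to one by duality. Their difference is
Baxter's latent heat formula \cite{Bax}, for which D'Alimonte has recently given a
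rigorous proof \cite[Corollary~1.2]{DA}. The second equality in \eqref{baxter} is
Gauss's identity.

For an edge $e=xx'$, put $\wo(T)=\phi^1(x\nleftrightarrow x')$ for $T\le T_q$ and
$\wf(T)=\phi^0(x\nleftrightarrow x')$ for $T\ge T_q$. In each pure phase,
$u=1-(1-1/q)w=\phi(e\text{ open})/p$. Hence, with $z=\sqrt q$,
\begin{equation}
\wo(T_q)=\frac z2\Bigl(\frac1{z+1}-\frac J{z-1}\Bigr),\qquad
\wf(T_q)=\frac z2\Bigl(\frac1{z+1}+\frac J{z-1}\Bigr).
\label{w}
\end{equation}
For distinct edges, the covariance of the two agreement indicators is $p^{-2}$
times that of the edge variables, so it is nonnegative by the FKG inequality.
Thus ${\rm Var}\,N$ is at least a constant times the number of edges, and the
pressure is strongly convex on compact ranges of $\beta$. Its one-sided derivatives
are the values of $u$ in the pure phases. Together with (F2), this shows that $\wo$
and $\wf$ are continuous and strictly increasing on their domains. Also
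$\wo(0^+)=0$ and $\wf(\infty)=1$.

For $q=2$ and the plain encoding, all Gibbs states at temperature $T$ have the same
value $d=\dI(T)$, a continuous and strictly increasing function. Its critical value is
\begin{equation}
\Dc:=\dI(T_2)=\frac{2-\sqrt2}{4}=0.146446\ldots .
\end{equation}
For odd $q$ the value of $d$ also depends on which color is ordered.

\begin{lemma}\label{values}
Consider the plain encoding. Put $\rho=2\lfloor q/2\rfloor\lceil q/2\rceil/q^2$, and
let $r_i$ be the fraction of colors having the same pixel value as $i$. Write
$\wo=A+B$, where $A$ is the $\phi^1$-probability that $x,x'$ lie in distinct finite
clusters, and $B$ is the probability that exactly one lies in the infinite cluster. Then
\begin{equation}
d(\nu^{\rm f})=\rho\,\wf,\qquad d(\nu^i)=\rho A+(1-r_i)B,\qquad
A\ge\tfrac12(\wo+A)^2 .
\label{d}
\end{equation}
\end{lemma}

\begin{proof}
The equalities follow from the coloring rule. Let $X$ be the event that
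$x\nleftrightarrow x'$ and the cluster of $x$ is finite, and define $X'$ symmetrically.
Their union has probability $\wo$ and their intersection has probability $A$. So each
has probability $(\wo+A)/2$. Both events are decreasing and imply that $e$ is closed.
The measure $\phi^1(\,\cdot\mid e\text{ closed})$ is positively associated, being the limit
of wired measures on boxes with $e$ deleted. Therefore
$A\,\phi^1(e\text{ closed})\ge(\wo+A)^2/4$. Finally, $\phi^1(e\text{ closed})\le1/2$
for $T\le T_q$.
\end{proof}

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\hline
$q$ & $J$ & $\wo(T_q)$ & $\wf(T_q)$ & $\rho\,\wo(T_q)$ & $\rho\,\wf(T_q)$\\
\hline
2 & 0        & 0.29289 & 0.29289 & 0.14645 & 0.14645\\
3 & 0        & 0.31699 & 0.31699 & 0.14088 & 0.14088\\
4 & 0        & 0.33333 & 0.33333 & 0.16667 & 0.16667\\
5 & 0.018283 & 0.32895 & 0.36203 & 0.15790 & 0.17377\\
6 & 0.071530 & 0.29461 & 0.41549 & 0.14731 & 0.20775\\
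7 & 0.128188 & 0.25982 & 0.46589 & 0.12726 & 0.22819\\
\hline
\end{tabular}
\caption{Values of \eqref{baxter} and \eqref{w}, accurate to one unit in the last
place. The series in \eqref{baxter} alternates, and the terms with $n\le4$ suffice.}
\label{tab}
\end{table}

The next lemma relates $D$ on a finite image to the numbers $d(\nu)$, up to a
distance $C/L$ from a first-order transition.

\begin{lemma}\label{conc}
Fix $q\ge2$, an encoding, $\eps>0$, and a compact interval
$\mathcal S\subset(0,\infty)$ of temperatures.

{\rm(a)} Suppose that $d(\nu)\in[d^-,d^+]$ for all pure phases at all $T\in\mathcal S$.
Then, for all large $L$ and all $T\in\mathcal S$,
\begin{equation}
\mathbb P_T\bigl(d^--\eps\le D\le d^++\eps\bigr)\ge1-e^{-L}.
\label{ld}
\end{equation}

{\rm(b)} Let $q>4$ and let $T_q$ be the upper (lower) endpoint of $\mathcal S$. Assume
$d(\nu)\in[d^-,d^+]$ only for the ordered phases (the disordered phase). Then
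\eqref{ld} holds for all large $L$ and all $T\in\mathcal S$ with $|T-T_q|\ge C/L$.
\end{lemma}

\begin{proof}
Let $Z_L(\beta,t)$ be the sum of $\exp[\beta N+2L(L-1)tD]$ over the configurations of $W$.
Tiling a large square by copies of $W$ and dropping the interactions between tiles
shows that $P=\lim_L(2L^2)^{-1}\log Z_L$ exists and that
\begin{equation}
|\log Z_L(\beta,t)-2L^2P(\beta,t)|\le CL
\label{surface}
\end{equation}
for bounded $\beta$ and $t$. Only $O(L)$ edges leave $W$, so the law of the window is
within a factor $e^{\pm CL}$ of $e^{\beta N}/Z_L(\beta,0)$. Consequently,
\begin{equation}
\mathbb E_T\,e^{2L^2tD}\le\exp\bigl(2L^2[P(\beta,t)-P(\beta,0)]+CL\bigr).
\label{mgf}
\end{equation}
The function $P$ is convex, and its subgradients have the form $(m^2u,d)$ with
$u,d\in[0,1]$. At $t=0$ they are exactly the points $(m^2u(\nu),d(\nu))$ with $\nu$ a
Gibbs state. This is the standard identification of tangents to the pressure with
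invariant Gibbs states \cite[Chapter~16]{Geo}, applied with each cell regarded as one spin.

In case (b), let $\Delta u>0$ be the jump of $u$ at $\beta_q=1/T_q$, and put
$\gamma=\eps\,\Delta u/4$. We claim that there is $t_0>0$ such that every subgradient at
$(\beta,t)$ has $d\le d^++\eps/2$, provided that $1/\beta\in\mathcal S$, $0<t\le t_0$ and,
in case (b), $t\le\gamma|\beta-\beta_q|$.

If not, there are such points $(\beta_n,t_n)\to(\beta_\infty,0)$ with subgradients
$(m^2u_n,d_n)$ satisfying $d_n>d^++\eps/2$. Along a subsequence these converge to a
subgradient at $(\beta_\infty,0)$. It belongs to a Gibbs state $\nu$ with
$d(\nu)\ge d^++\eps/2$. This contradicts (F1), unless we are in case (b) and
$\beta_\infty=\beta_q$. In that case, let $\nu_0$ be a pure phase at $\beta_q$ of the kind
covered by the hypothesis. Monotonicity of subgradients gives
\[
m^2\bigl(u_n-u(\nu_0)\bigr)(\beta_n-\beta_q)\ge-t_n\bigl(d_n-d(\nu_0)\bigr)
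\ge-\gamma|\beta_n-\beta_q| .
\]
Let $\lambda$ be the weight in $\nu$ of the phases of the other kind. Dividing by
$|\beta_n-\beta_q|$ and passing to the limit yields $m^2\lambda\,\Delta u\le\gamma$. Hence
$d(\nu)\le d^++\lambda\le d^++\eps/4$, a contradiction.

The claim and convexity give $P(\beta,t)-P(\beta,0)\le t(d^++\eps/2)$. By \eqref{mgf} and
Markov's inequality, $\mathbb P_T(D>d^++\eps)\le\exp(-\eps tL^2+CL)$. This is at most
$e^{-L}/2$ for $t=C_1/L$ with $C_1$ large. In case (b), this $t$ is allowed when
$|\beta-\beta_q|\ge C_1/(\gamma L)$. The lower tail is treated in the same way with $t<0$.
\end{proof}

\noindent
3. {\it \large Ising-trained networks}\,
As in Ref.~\cite{FS}, the training data are Ising images labeled by their
temperatures, which lie in $I=[T_2-\frac12,T_2+\frac12]$. We write $F_L(s)$ for the output
on an $L\times L$ image, and consider two meanings of optimal training.

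(A) \emph{Unrestricted capacity.} The labels have a distribution $\pi_L$ on $I$ that
gives mass at least $e^{-L}$ to every subinterval of length $1/L$. The uniform
distribution qualifies, and so does the grid of Ref.~\cite{FS} at its size $L=64$. The
network $F_L$ minimizes the expected squared error among all functions of the image.
Every image has positive probability, so the minimizer is unique:
$F_L(s)=\mathbb E[T\mid s]$.

(B) \emph{A fixed CNN with one pooled channel.} Let $f$ be any function of finitely
many pixels, for example the output of a stack of convolutional layers with stride one.
Let $f_L(s)$ be its average over all positions in the image, and let $F_L=g(f_L)$ with
$g:\mathbb R\to\mathbb R$ continuous and monotone. We require calibration:
$g(\nu(f))=T$ for each pure Ising phase $\nu$ at each $T\in I$. For $T>T_2$, correlations
of local functions decay exponentially. Thus
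$\Gamma(f,f')=\sum_x{\rm Cov}(f,f'\circ\tau_x)$, where $\tau_x$ is the shift, is a finite
positive semidefinite form. Moreover $\partial_\beta\nu(f)=\Gamma(f,h)$, where $h$ counts the
agreements of the origin with its right and upper neighbors. The variance of the
linearized output, multiplied by $L^2$, tends to
\begin{equation}
\frac{\Gamma(f,f)}{(\partial_T\nu(f))^2}=\frac{T^4\,\Gamma(f,f)}{\Gamma(f,h)^2}
\ge\frac{T^4}{\Gamma(h,h)} .
\label{cr}
\end{equation}
The right-hand side is the Cram\'er--Rao bound. We require that, at one temperature
above $T_2$, $\Gamma(f,h)\ne0$ and equality holds in \eqref{cr}.

We call a sequence $(F_L)$ an \emph{energy thermometer} if
\[
\sup_s|F_L(s)-G(D(s))|\to0
\]
for a continuous nondecreasing function $G$ on $[0,1]$ with $G(\dI(T))=T$ for all $T\in I$.

\begin{theorem}\label{thermo}
Networks of type {\rm(A)} and of type {\rm(B)} are energy thermometers.
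\end{theorem}

\begin{proof}
(A) Let $G(x)$ be the $T\in I$ that minimizes $|\dI(T)-x|$. By \eqref{surface} and the
sentence after it, the Ising probability of any image $s$ is
\[
\exp\bigl(2L^2\psi(\beta)+O(L)\bigr),\qquad \psi(\beta)=\beta(1-D(s))-P(\beta,0),
\]
uniformly in $s$ and $T\in I$. We have $\psi'(\beta)=\dI(1/\beta)-D(s)$. So $\psi$ is
$1$-Lipschitz, and its maximum over the training range is at $\hat\beta=1/G(D(s))$. Strong
convexity of the pressure gives $\psi(\beta)\le\psi(\hat\beta)-c(\beta-\hat\beta)^2$ on that
range. We bound the denominator in Bayes' formula from below by the contribution of
a temperature interval of length $1/L$ containing $1/\hat\beta$. This gives
\[
\mathbb P\bigl(|\beta-\hat\beta|>x\mid s\bigr)\le\exp(-2cL^2x^2+CL).
\]
Taking $x$ to be a large multiple of $L^{-1/2}$ shows that
$\sup_s|F_L(s)-G(D(s))|=O(L^{-1/2})$.

(B) Equality in the Cauchy--Schwarz inequality \eqref{cr} gives $\Gamma(k,k)=0$ for
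$k=f-bh$ and some constant $b$. Let $\Phi$ be the change in $\sum_xk\circ\tau_x$ when the
pixel at the origin is switched from $0$ to $1$. It is a local function. Let $S_n$ be the sum of
$k\circ\tau_x$ over an $n\times n$ box. Choose $R\ge2$ larger than the diameter of the support
of $k$, and condition on all pixels outside $R\mathbb Z^2$. The remaining pixels are then
independent, with variances bounded below, and each term of $S_n$ involves at most one
of them. Hence
\[
0=\Gamma(k,k)=\lim_{n\to\infty}n^{-2}\,{\rm Var}\,S_n\ge c\,\nu(\Phi^2).
\]
Every finite pattern has positive probability, so $\Phi\equiv0$. We may therefore set
all pixels farther than $R$ from the edge of an image to $0$ without changing $k_L$.
Thus $k_L$ is constant up to $O(1/L)$. Since $h_L=2(1-D)+O(1/L)$, there are constants
$a_0,a_1$ with $f_L=a_0+a_1D+O(1/L)$ uniformly in $s$. The function $G(x)=g(a_0+a_1x)$ is
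continuous and monotone, and calibration gives $G(\dI(T))=T$ on $I$. In particular $G$ is
nondecreasing.
\end{proof}

\noindent
4. {\it \large Results and Discussions}\,
Let $F^{\rm c}_L$ be the mean output on Ising images at $T_2$. Lemma~\ref{conc}(a) gives
$F^{\rm c}_L\to T_2$. This is the only property of $F_L^{\rm c}$ that we use, and it also
holds if the images are generated at a finite-size critical temperature tending to
$T_2$. Fix a compact interval $\mathcal T\subset(0,\infty)$ with $T_q$ in its interior. A
\emph{crossing} is a temperature $T^*\in\mathcal T$ at which the mean output on Potts
images equals $F^{\rm c}_L$. This is the estimate of $T_q$ introduced in Ref.~\cite{FS}.

\begin{theorem}\label{main}
Let $(F_L)$ be an energy thermometer, and use the plain encoding.

{\rm(i)} Let $q\ge7$. For all large $L$, crossings exist and all of them satisfy
$|T^*-T_q|\le C/L$. Moreover, if $T\in\mathcal T$ and $|T-T_q|\ge C/L$, then for a single
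image $F_L(s)-F_L^{\rm c}$ has the sign of $T-T_q$ with probability at least $1-e^{-L}$.

{\rm(ii)} Let $3\le q\le6$. There is $\eta>0$ such that, for all large $L$, no crossing
lies within $\eta$ of $T_q$. For $q=4,5,6$, every crossing lies below $T_q-\eta$.

{\rm(iii)} For $q=4,6$, the crossings converge to the unique $T^\dagger<T_q$ with
$\wo(T^\dagger)=2\Dc$. For $q=3$, the largest crossing converges to the unique
$T^\dagger>T_3$ with $\wf(T^\dagger)=9\Dc/4$. Here we assume that $T^\dagger$ lies in the
interior of $\mathcal T$.
\end{theorem}

\begin{proof}
Call a family of phases \emph{cold} if $\sup d(\nu)<\Dc$ and \emph{hot} if
$\inf d(\nu)>\Dc$. The function $G(x)-T_2$ has the sign of $x-\Dc$. Suppose that
Lemma~\ref{conc} applies to a cold family on some range of temperatures. On that range,
$F_L\le T_2-c$ with probability at least $1-e^{-L}$ for large $L$. The outputs are uniformly
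bounded, so the mean output is below $F^{\rm c}_L$ throughout the range. The symmetric
statement holds for a hot family. The mean output is continuous in $T$, so there is a
crossing between a cold range and a hot range.

For $q\ge4$ the disordered phases are hot, since \eqref{w} and \eqref{d} give
\[
d(\nu^{\rm f})\ge\tfrac{12}{25}\cdot\tfrac13=0.16>\Dc\qquad(T\ge T_q).
\]
By Lemma~\ref{conc}(b), part (i) follows once we show that the ordered phases at
$T\le T_q$ form a cold family.

\emph{The case $q\ge8$.} The alternating series in \eqref{baxter} is at least $1-2y^2>0$.
Substituting $z=y+y^{-1}$ in \eqref{w}, we obtain
\begin{align*}
2\wo(T_q)&\le(1-y)(1+y^2)\Bigl[\frac1{1-y^3}-\frac{(1-2y^2)^2}{1+y^3}\Bigr]\\
&=\frac{(1-y)(1+y^2)}{1-y^6}\,y^2\,(4+2y-4y^2-4y^3+4y^5)\le\frac{17y^2}{4(1+y)} .
\end{align*}
The last step uses $1-y^6\ge1-y^4$ and $4+2y-4y^2\le17/4$. The final bound increases with
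$y$, and $y\le\sqrt2-1$. Hence $\wo\le0.258$. Both $\rho$ and $1-r_i$ are at most $5/9$, so
$d(\nu^i)\le\frac59\wo<0.144<\Dc$.

\emph{The case $q=7$.} Here $\rho=24/49$ and $1-r_i\le4/7$. Lemma~\ref{values} gives
\[
d(\nu^i)\le\tfrac47\wo-\tfrac4{49}A\le\tfrac47\wo-\tfrac2{49}\wo^2 .
\]
The right-hand side increases with $\wo$, and $\wo\le0.26$ by Table~\ref{tab}. Thus
$d(\nu^i)<0.1459<\Dc$. This proves (i).

\emph{The cases $q=4,6$.} Now $d(\nu^i)=\wo/2$, and $\wo(T_q)/2>\Dc$ by Table~\ref{tab}. So
$T^\dagger$ exists, is unique, and is smaller than $T_q$. For each $\eps>0$, the phases at
$T\le T^\dagger-\eps$ are cold. All phases at $T\ge T^\dagger+\eps$, ordered or not, are hot.
Lemma~\ref{conc}(a) gives the assertions.

\emph{The case $q=3$.} For $T\ge T_3$ we have $d=\frac49\wf$, and $\frac49\wf(T_3)<0.141$. So
$T^\dagger$ exists, is unique, and exceeds $T_3$. For $T\le T_3$, Lemma~\ref{values} gives
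$d(\nu^i)\le\frac49\wo+\frac29B$. Here $B\le2\phi^1(x\leftrightarrow\infty)$, which tends to zero
as $T\uparrow T_3$, by (F2) and the right-continuity of this probability in $p$. Hence there
is $\eta>0$ such that, for every small $\eps>0$, the phases on $[T_3-\eta,T^\dagger-\eps]$ are
cold. Those at $T\ge T^\dagger+\eps$ are hot, and Lemma~\ref{conc}(a) applies.

\emph{The case $q=5$.} Our bounds do not place all ordered phases on one side of $\Dc$, so
we estimate the mean output directly. By Table~\ref{tab} and continuity, we can choose
$\eta>0$ such that $0.3289\le\wo\le0.3290$ on $[T_5-\eta,T_5]$ and $\rho\wf\le0.18$ on
$[T_5,T_5+\eta]$. The inequality in \eqref{d} implies
$\wo+A\ge1-\sqrt{1-2\wo}\ge0.415$. Hence $B=2\wo-(\wo+A)\le0.243$. The ordered phases have
\[
d=\tfrac{12}{25}\wo-\tfrac2{25}B\quad\text{or}\quad d=\tfrac{12}{25}\wo+\tfrac3{25}B,
\]
and both values lie in $[0.1384,0.1871]$. By Lemma~\ref{conc}(a), $D\in[0.138,0.188]$ with
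probability at least $1-e^{-L}$ whenever $|T-T_5|\le\eta$ and $L$ is large. At these
temperatures the free random-cluster measure on our box is stochastically dominated by
$\phi^1$ at $T_5-\eta$, and all its clusters are colored uniformly. Therefore
\begin{equation}
\mathbb E_TD\ge\rho\,\wo(T_5-\eta)>0.1578 .
\label{mean}
\end{equation}

Next we bound $G$ from below by an affine function. Onsager's formula \cite{Ons} reads
\[
\dI(T)=\frac12-\frac{\coth\beta}{4}\Bigl(1+\frac2\pi\kappa K\Bigr),\qquad
\kappa=2\tanh^2\beta-1 ,
\]
where $K$ is the complete elliptic integral of the first kind with complementary
modulus $|\kappa|$. It satisfies $1<K/\log(4/|\kappa|)<1+\kappa^2/4$ \cite[\S19.9]{DLMF}. At
$T=1.128,\ 1.142,\ 1.155$ we have, to one unit in the last place,
\[
\kappa=0.00727,\ -0.00810,\ -0.02214,\qquad \dI=0.1374,\ 0.1564,\ 0.1687 .
\]
Since $G$ is nondecreasing and $G(\dI(T))=T$, the following bounds hold.
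\[
\begin{array}{c|cccc}
x\in&[0.138,\Dc]&[\Dc,0.157]&[0.157,0.169]&[0.169,0.188]\\\hline
G(x)-T_2\ \ge&-0.0066&0&0.0074&0.0204\\
0.62\,(x-0.1575)\ \le&-0.0068&-0.0003&0.0072&0.0190
\end{array}
\]
Thus $G(x)-T_2\ge0.62\,(x-0.1575)$ on $[0.138,0.188]$. With \eqref{mean}, this shows that the
mean output is at least $T_2+10^{-4}$ for large $L$, uniformly in $|T-T_5|\le\eta$. The phases
at $T\ge T_5+\eta$ are hot, so there is no crossing at any $T\ge T_5-\eta$.
\end{proof}

The mechanism is now visible. The network signals a transition when the image has the
critical Ising energy. For $q\ge7$ the energy of the image jumps across that value at
$T_q$. For $q=5,6$ the jump is too short, although for $q=6$ it misses $\Dc$ by less than
$0.001$.

This suggests enlarging the jump by a block-spin transformation \cite{Kad}. (Majority-rule
blocking was combined with a NN, within the Ising model, in Ref.~\cite{BAL2}.) Define the
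\emph{$\ell$-block encoding} as follows. Take $m=2\ell$, and in each cell keep the
$\ell\times\ell$ block in the lower left corner. Select its most frequent color. In a tie,
select the tied color that appears first in a fixed scan of the block. Then binarize this
color as before. This rule uses no information about $T_q$.

\begin{theorem}\label{block}
Let $(F_L)$ be an energy thermometer, with the same level $F_L^{\rm c}$ as before, and apply
the $\ell$-block encoding to the Potts configurations. For each $q\ge3$ there is $\ell_0$
such that the following holds for every $\ell\ge\ell_0$.

{\rm(i)} If $q\ge5$, all conclusions of Theorem~\ref{main}{\rm(i)} hold, with $C$ depending
on $\ell$.

{\rm(ii)} If $q=3,4$, then for all large $L$ crossings exist, and all of them satisfy
$|T^*-T_q|\le C\ell^{-c}$, with $c,C$ independent of $\ell$.

In particular, if $\ell\to\infty$ sufficiently slowly with $L$, then $T^*\to T_q$ for every
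$q\ge3$.
\end{theorem}

\begin{proof}
Distances and diameters refer to the maximum norm. For $T\ge T_q$, let $\xi(T)$ be the
correlation length of $\phi^0$ along an axis. The FKG inequality and reflection symmetry give
$\phi^0(x\leftrightarrow x')\le e^{-\|x-x'\|/\xi}$ \cite[Chapter~5]{Gri}. For $T\le T_q$, let
$\xi(T)$ be the value at the dual temperature. The same bound then holds for dual
connections under $\phi^1$. We claim that, for large $\ell$, the disordered phases with
$\xi\le\ell^{1/3}$ are hot and the ordered phases with $\xi\le\ell^{1/3}$ are cold.

Consider $\nu^{\rm f}$. The blocks of two adjacent cells are at distance more than $\ell$, so
a cluster meets both with probability at most $\ell^4e^{-\ell/\xi}$. Given an edge
configuration with no such cluster, the two selected colors are independent. Each is
uniform, because the selection commutes with permutations of the colors. Therefore
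$d(\nu^{\rm f})\ge\frac49(1-\ell^4e^{-\ell^{2/3}})$, which exceeds $0.4$ for large $\ell$.

Consider $\nu^i$ and a block $Q$. Put $R=\lfloor\ell^{2/5}\rfloor$. Let $\mathcal G$ be the event
that, for every $n\ge R$, no dual cluster of diameter $n$ comes within distance $n$ of $Q$.
All dual clusters are finite, and
\[
\phi^1(\mathcal G^{\rm c})\le C\sum_{n\ge R}n(\ell+n)^2e^{-n/\ell^{1/3}}\longrightarrow0
\qquad(\ell\to\infty).
\]
A finite cluster is surrounded by a dual circuit of larger diameter. So on $\mathcal G$
every finite cluster meeting $Q$ has diameter less than $R$, and hence at most $R^2$ sites.
Also, every square of $(R+2)\times(R+2)$ sites in $Q$ has an open horizontal crossing,
since it has no dual vertical crossing. This open crossing must belong to the infinite
cluster. The infinite cluster therefore contains at least $c\ell^2/R$ sites of $Q$.

Let $n_j$ be the number of sites of color $j$ in $Q$. Given an edge configuration in
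$\mathcal G$, and for $j\neq i$, the difference $n_i-n_j$ has mean at least $c\ell^2/R$. Its
variance is at most $\sum_{\mathcal C\text{ finite}}|\mathcal C\cap Q|^2\le R^2\ell^2$. By
Chebyshev's inequality, $n_i\le n_j$ has conditional probability at most $CR^4/\ell^2$. Thus
\[
d(\nu^i)\le2\phi^1(\mathcal G^{\rm c})+2qCR^4/\ell^2\longrightarrow0,
\]
uniformly over the phases considered. This proves the claim.

For $q\ge5$, monotonicity and (F2) give $\xi(T)\le\xi(T_q)<\infty$ for all $T$. For large
$\ell$ the claim then covers every pure phase, and Lemma~\ref{conc}(b) proves (i).

For $q=3,4$, Duminil-Copin and Manolescu \cite{DM} proved that the critical mixing rate
$\Delta$ satisfies $\xi^2\Delta(\xi)\asymp|p-p_{\rm c}|^{-1}$ near $p_{\rm c}$, and that
$\Delta(n)\ge cn^{\delta-2}$ for some $\delta>0$. Hence $\xi(T)\le C|T-T_q|^{-1/\delta}$ on
$\mathcal T$. The claim therefore covers all $T\in\mathcal T$ with
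$|T-T_q|\ge C\ell^{-\delta/3}$, and Lemma~\ref{conc}(a) proves (ii). The last assertion
follows by a diagonal argument.
\end{proof}

Let us compare Theorem~\ref{main} with Table~1 of Ref.~\cite{FS}. For $q=3,4,6,8,10$, the
estimate there differs from the finite-size transition temperature by
\[
+0.0009,\quad-0.0043,\quad-0.0015,\quad-0.0004,\quad+0.0001 .
\]
Our limiting biases have the signs $+,-,-,0,0$. The two patterns agree, but the reported
numerical errors are comparable to these differences, so this is not a quantitative test.

We also note the limits of the analysis. A deep CNN trained on finitely many images need
not be of type (A) or (B). Indeed, the network of Ref.~\cite{FS} shows some dependence on
features other than the energy, and we make no claim about its particular weights.
Theorem~\ref{main} shows that, for $q\ge7$, no further feature is needed. For
$3\le q\le6$ it shows that a network can be asymptotically exact with the plain encoding
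only by departing from the exact minimizer of its training loss. We have characterized
the temperatures $T^\dagger$ but not evaluated them, and the constants in our error
bounds are not explicit. Formula \eqref{baxter} is needed only in Theorem~\ref{main} for
$q\ge5$.\\

\noindent
5. {\it \large Conclusion}\,
An optimally trained Ising thermometer, applied to binarized Potts images, locates the
transition in the large-image limit if and only if $q\ge7$. It does so with an error
$O(1/L)$. For $3\le q\le6$ it has a bias that larger images do not remove. One block-spin
step makes the same network asymptotically exact for every $q\ge3$, for both continuous
and first-order transitions, and still without phase labels or Potts training data.
Whether gradient descent on finite data drives a deep CNN toward an energy thermometer
on Potts images remains open.

\end{document}
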